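\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title[Good relations via line bundles and sections]{Good relations in tropical conifolds via line bundles and sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tropical conifold is the base of two dual torus fibrations whose total spaces have ordinary double points. Casta\~no-Bernard and Matessi proved that a tropical $2$-cycle in the base forces a relation among the vanishing cycles of a smoothing of one space, and a relation among the exceptional curves of a small resolution of the other. We give a short proof of this theorem. Instead of lifting the cycle, we pass to its Poincar\'e dual class, which is locally trivial except at the nodes. This class defines a line bundle on the first space and a section of the second fibration. The Chern class of the bundle gives the first relation and the graph of the section gives the second.
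\end{abstract}

\maketitle

\section{Introduction}

An ordinary double point of a threefold can be removed either by smoothing it, which produces a $3$-sphere, or by a small resolution, which produces a $2$-sphere. Morrison \cite{Mor} predicted that mirror symmetry exchanges these operations. Casta\~no-Bernard and Matessi \cite{CM} studied the prediction in the framework of Gross and Siebert \cite{GS}. To a tropical conifold $B$ and its Legendre dual $\check B$ they associate topological conifolds $X_B$ and $X_{\check B}$, each with one double point over every node of $B$. The purpose of this article is to give a simpler proof of their main result, \cite[Theorem 7.3]{CM}.

\begin{mthm}
Consider the nodes lying on a tropical $2$-cycle in an oriented tropical conifold $B$. Their vanishing cycles in a smoothing of $X_B$ satisfy a good relation, and so do their exceptional curves in any small resolution of $X_{\check B}$.
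\end{mthm}

The precise form is Theorem \ref{main}. Both relations hold in integral homology, with coefficients $\pm1$.

\subsection{Good relations.}
A linear relation among homology classes is \emph{good} if each class occurs with a nonzero coefficient. By the work of Friedman \cite{Fr} and Tian \cite{Ti}, good relations among exceptional curves govern the complex smoothings of a nodal Calabi-Yau threefold. By the work of Smith, Thomas and Yau \cite{STY}, good relations among vanishing cycles govern its symplectic resolutions. The Main Theorem is the topological statement that one tropical object removes both obstructions.

\subsection{Earlier work.}
The proof in \cite{CM} lifts a tropical $2$-cycle $S$ to a $4$-dimensional object in $X_B$ and a $3$-dimensional one in $X_{\check B}$. Each lift is constructed separately over boundary edges, interior edges, interior vertices, crossings with the discriminant, two kinds of trivalent vertices and two kinds of nodes. The pieces are then deformed until they match.

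Several ideas that we use come from elsewhere. Ruddat \cite{Rud} interprets the cycles of \cite{CM} as relative cycles with coefficients in the sheaf of integral tangent vectors, and proves Poincar\'e--Lefschetz duality for such coefficients; see also Yamamoto \cite[Example 6.12]{Ya}. The study of these fibrations by the Leray spectral sequence is due to Gross \cite{Gr1,Gr2}. The principle that line bundles are mirror to sections is well known \cite{Gr1,LYZ}. It was developed for toric Calabi-Yau threefolds, including the resolved conifold, by Chan, Pomerleano and Ueda \cite{CPU1,CPU2} and by Gross and Matessi \cite{GM}. The closest precedent for our treatment of $X_{\check B}$ is in \cite{GM}, where a $3$-sphere fibred in circles over a planar region is shown to be homologous to a difference of two sections.

\subsection{Summary of the proof.}
Let $\Delta\subset B$ be the discriminant and $\Lambda$ the lattice of integral tangent vectors. We keep from $S$ only its dual class $c\in H^1(B-\Delta,\Lambda)$. A small piece of linear algebra shows that $c$ vanishes near every point of $\Delta$ except the nodes on $S$, where it generates an infinite cyclic group. Hence $c$ defines a line bundle on the smooth part of $X_B$ and a section of $X_{\check B}\to B$. What remains is to identify the local generators at a node, which is done in Lemmas \ref{node_bundle} and \ref{node_section}.

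Nothing is constructed over the singular strata of $S$, and the models of the fibrations at trivalent vertices are never written down. We do not recover the submanifolds fibred over $S$ built in \cite{CM}, which are not part of the statement. From \cite{CM} we take only the definitions of the objects in the theorem.

\subsection*{Notations.}
Coefficients are in $\Z$ unless indicated, and sections are continuous. We write $H^{\BM}_*$ for Borel--Moore homology. Recall that $H^q(M,M-Z)\cong H^{\BM}_{n-q}(Z)$ for a closed subset $Z$ of an oriented $n$-manifold $M$.

\section{Tropical conifolds}

\subsection{Monodromy.}
Throughout, $B$ is an oriented tropical conifold \cite[Definition 6.3]{CM}. Thus $B$ is a closed oriented $3$-manifold, with an integral affine structure on the complement $B_0$ of a finite graph $\Delta$. The vertices of $\Delta$ have valency $3$ or $4$, and those of valency $4$ are called \emph{nodes}. The other points of $\Delta$, which are not vertices, are called \emph{edge points}. Let $B'$ be the complement of the nodes in $B$. Let $\Lambda\subset TB_0$ be the local system of integral vectors and $\Lambda^*$ its dual.

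A \emph{ball} at $b\in\Delta$ is a small neighborhood $U$ which is an open cone over $S^2$, with $U\cap\Delta$ the cone over $n$ points. Put
\[ U_0=U-\Delta,\qquad U^*=U-\{b\}. \]
The group $\pi_1(U_0)$ is generated by meridians $\gamma_1,\dots,\gamma_n$ of the $n$ legs of $\Delta$, with the single relation $\gamma_1\cdots\gamma_n=1$. The monodromy of $\Lambda$ along $\gamma_j$ is
\[ T_j(x)=x+\inner{m_j}{x}\,d_j . \]
In a suitable basis $e_1,e_2,e_3$ of $\Lambda$, the vectors $d_j$ and covectors $m_j$ are as follows (see \cite[Examples 2.2--2.4, 6.1, 6.2]{CM}).
\[
\begin{array}{l|l|l}
b & d_1,\dots,d_n & m_1,\dots,m_n\\ \hline
\text{edge point} & e_1,\ e_1 & e_3^*,\ -e_3^*\\
\text{positive vertex} & e_1,\ e_1,\ e_1 & e_2^*,\ e_3^*,\ -e_2^*-e_3^*\\
\text{negative vertex} & e_1,\ e_2,\ -e_1-e_2 & e_3^*,\ e_3^*,\ e_3^*\\
\text{positive node} & e_1,\ e_1,\ e_1,\ e_1 & e_2^*,\ e_3^*,\ -e_2^*,\ -e_3^*\\
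\text{negative node} & e_1,\ e_2,\ -e_1,\ -e_2 & e_3^*,\ e_3^*,\ e_3^*,\ e_3^*
\end{array}
\]
At a node, $\Delta$ consists of two crossing lines, and leg $j$ is opposite to leg $j+2$. Notice that in every row each $d_j$ is fixed by all the $T_i$.

\subsection{Local cohomology.}
Let $\iota:B_0\to B$ be the inclusion. For $W\subset B$ open, the Leray sequence of $\iota$ identifies $H^1(W,\iota_*\Lambda)$ with the group of classes in $H^1(W-\Delta,\Lambda)$ which vanish near each point of $W\cap\Delta$. We always use this description.

\begin{lem}\label{local}
Let $U$ be a ball at $b\in\Delta$. Then
\[
H^1(U^*,\iota_*\Lambda)=
\frac{\{a\in\Z^n \mid \sum a_jd_j=0\}}{\{(\inner{m_j}{x})_j \mid x\in\Lambda\}},
\]
where $a$ stands for the cocycle $\gamma_j\mapsto a_jd_j$. This group is zero unless $b$ is a node. It is mapped isomorphically to $\Z$ by $a_1+a_3$ at a positive node, and by $a_1-a_2$ at a negative node.
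\end{lem}

\begin{proof}
Represent a class in $H^1(U_0,\Lambda)$ by a crossed homomorphism $c$. The class vanishes near the $j$-th leg if and only if $c(\gamma_j)$ lies in $(T_j-1)\Lambda=\Z d_j$. Since the $d_j$ are invariant, a cocycle with $c(\gamma_j)=a_jd_j$ for all $j$ is an ordinary homomorphism, and the only constraint is $\sum a_jd_j=0$. The coboundary of $x$ has $a_j=\inner{m_j}{x}$. This proves the formula.

At an edge point or a positive vertex, numerator and denominator both equal $\{\sum a_j=0\}$. At a negative vertex both equal $\Z(1,1,1)$. At a positive node we get $\{\sum a_j=0\}$ modulo $(1,0,-1,0)$ and $(0,1,0,-1)$. At a negative node we get $\{a_1=a_3,\ a_2=a_4\}$ modulo $(1,1,1,1)$.
\end{proof}

\section{Torus fibrations}

\subsection{Local models.}
The maps below take values in $\R^3$, with coordinates $x_1,x_2,x_3$, and are defined wherever the logarithms are. The model along an edge, on an open subset of $\C^3$, is
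\[ f_e(z)=\bigl(\log|1-z_1z_2|,\ |z_1|^2-|z_2|^2,\ \log|z_3|\bigr). \]
Its critical set $\{z_1=z_2=0\}$ lies over the $x_3$-axis. The noncritical part of a singular fibre is $\R\times T^2$; in particular it is connected.

At a node there are two models, both on open subsets of the local conifold $X_0=\{z_1z_2=z_3z_4\}\subset\C^4$:
\begin{align*}
f_+(z)&=\bigl(\log|1-2z_1z_2|,\ |z_1|^2-|z_2|^2,\ |z_3|^2-|z_4|^2\bigr),\\
f_-(z)&=\bigl(|z_1|^2-|z_2|^2,\ \log|1-z_3|,\ \log|1-z_4|\bigr).
\end{align*}
These are the fibrations of \cite[\S5]{CM}, which go back to Gross \cite{Gr3} and Ruan \cite{Ruan}. The critical set of $f_+$ is the union of the four coordinate axes. That of $f_-$ is the union of the $z_3$-axis and the $z_4$-axis. In both cases the discriminant is the union of the $x_2$-axis and the $x_3$-axis.

\subsection{The mirror pair.}
The Legendre transform identifies $(\check B,\check\Delta)$ with $(B,\Delta)$ and exchanges $\Lambda$ with $\Lambda^*$ \cite[Proposition 1.50]{GS}. So we regard both $X=X_B$ and $\check X=X_{\check B}$ as spaces over $B$. The fibrations $f:X\to B$ and $\check f:\check X\to B$ are defined in \cite[Corollary 6.7]{CM} by gluing local models to the torus bundles
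\[ f^{-1}(B_0)=T^*B_0/\Lambda^*,\qquad \check f^{-1}(B_0)=TB_0/\Lambda . \]
We use only the following features of the construction, which hold for both fibrations.
\begin{itemize}
\item[a)] The fibration is proper and its fibres are connected $3$-dimensional polyhedra. The total space is a $6$-manifold, apart from one double point over each node.
\item[b)] Up to fibre-preserving homeomorphism, the fibration is $f_e$ over a neighborhood of an edge point, and $f_+$ or $f_-$ over a neighborhood of a node.
\item[c)] The zero section extends to a section $\sigma_0$ over $B$ which is \emph{regular}, meaning that it avoids the critical sets of the models in b).
\end{itemize}
The $6$-manifolds in a) are orientable, since the torus bundles are orientable and have complements of codimension $2$. At a node we take balls to be round in the coordinates of the model.

\subsection{Line bundles.}
We work with complex line bundles through their Chern classes. For $W\subset B'$ open, let $K(W)\subset H^2(f^{-1}(W))$ be the group of classes which vanish on every fibre and on $\sigma_0(W)$. The next lemma is essentially due to Gross (see \cite[\S2]{Gr1} and \cite[Theorem 1.3]{Gr2}); we include a proof.

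\begin{lem}\label{bundles}
There are isomorphisms $K(W)\cong H^1(W,\iota_*\Lambda)$, compatible with restriction.
\end{lem}

\begin{proof}
Over $B_0$ we have $R^1f_*\Z=\Lambda$. We claim that $R^1f_*\Z=\iota_*\Lambda$ over $B'$. Let $U$ be a ball at $b\in\Delta\cap B'$. The section $\sigma_0$ gives a splitting
\[ H^1(f^{-1}(U_0))=H^1(U_0)\oplus H^0(U_0,\Lambda). \]
The fibre over $b$ and the critical points over the legs form a closed set of dimension $3$, so deleting them does not change $H^1(f^{-1}(U))$. What is left of $f^{-1}(\Delta)$ is a submanifold of codimension $2$. It has one component for each leg, with meridian $\sigma_0(\gamma_j)$. Therefore $H^1(f^{-1}(U))$ is the subgroup of $H^1(f^{-1}(U_0))$ vanishing on these meridians. This is the summand $H^0(U_0,\Lambda)$, which proves the claim.

In the Leray spectral sequence of $f$ over $W$, the section forces all differentials into the bottom row to vanish. Hence the classes in $H^2(f^{-1}(W))$ which vanish on every fibre form an extension of $H^1(W,R^1f_*\Z)$ by $H^2(W)$. The map $\sigma_0^*$ splits this extension, and its kernel is $K(W)$.
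\end{proof}

\subsection{Sections.}\label{delta}
A section $s$ of $\check f$ over an open set $W\subset B$ has a class $\delta s\in H^1(W-\Delta,\Lambda)$, given by the connecting map of
\[ 0\to\Lambda\to TB_0\to TB_0/\Lambda\to0 . \]
If we lift $s$ to a vector field along a loop $\gamma$, then $\delta s(\gamma)$ is the lattice vector by which the lift fails to close up. The sheaf of continuous vector fields is fine. So over an open subset of $B_0$ every class is of the form $\delta s$, and two sections have the same class exactly when they differ by a vector field.

\begin{lem}\label{edge}
\
\begin{itemize}
\item[i)] If $s$ is a regular section of $\check f$ near an edge point $b$, then $\delta s$ vanishes near $b$.
\item[ii)] Let $Z=D\times I\subset\R^3$, where $D\subset\R^2$ is a closed disc centred at $0$ and $I$ is a compact interval. Every regular section of $f_e$ over $\partial Z$ extends to a section over $Z$.
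\end{itemize}
\end{lem}

\begin{proof}
i) Join $s(b)$ to $\sigma_0(b)$ by a path in the noncritical part of the fibre. Since $f_e$ is a submersion along this path, $s$ is homotopic to $\sigma_0$ through sections over a neighborhood of $b$. There $\delta s=\delta\sigma_0=0$.

ii) Since $\partial Z$ is simply connected, along the given section we can write
\[ 1-z_1z_2=e^{x_1+2\pi i\theta},\qquad z_3=e^{x_3+i\psi}, \]
with $\theta,\psi:\partial Z\to\R$ continuous. Extend both functions to $Z$, making $\theta$ affine on the axis $\{0\}\times I$. This extends $z_3$. To extend $(z_1,z_2)$ we must lift
\[ q=(1-e^{x_1+2\pi i\theta},\ x_2):Z\to\C\times\R \]
through the Hopf map $(z_1,z_2)\mapsto(z_1z_2,|z_1|^2-|z_2|^2)$, which is a circle bundle away from the origin.

The zeros of $q$ are the points of the axis where $\theta\in\Z$. By regularity none lies on $\partial Z$. So they are isolated, and they all have the same local degree $\pm1$, determined by the sign of the slope of $\theta$ on the axis. The sum of the local degrees is the degree of $q|_{\partial Z}$. This is zero, because $q|_{\partial Z}$ factors through $\C^2-\{0\}\simeq S^3$. Hence $q$ has no zeros. The circle bundle pulled back by $q$ is trivial, and its given section over $\partial Z$ extends to $Z$ because $\pi_2(S^1)=0$.
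\end{proof}

\section{The local conifold}

\subsection{Smoothing and resolutions.}\label{topology}
The space $X_0$ is a cone over its link $\Sigma\cong S^2\times S^3$. The smoothing replaces a conical neighborhood of the double point with a neighborhood of the zero section $L$ of $T^*S^3$. Each of the two small resolutions replaces it with a neighborhood of the zero section $C$ of $\mathcal O_{\PP^1}(-1)^{\oplus2}$. In all cases $\Sigma$ is the associated sphere bundle. Therefore a generator of $H_3(\Sigma)$ becomes $\pm[L]$ in the smoothing, and a generator of $H_2(\Sigma)$ becomes $\pm[C]$ in either resolution.

Regard a point of $X_0$ as a singular matrix $\left(\begin{smallmatrix}z_1&z_4\\ z_3&z_2\end{smallmatrix}\right)$. Taking its row space defines a map
\[ h:X_0-\{0\}\to\PP^1,\qquad h(z)=[z_1:z_4]=[z_3:z_2], \]
which is a bundle with fibre $\C^2-\{0\}$. So $h$ is an isomorphism on $H_2$, and the generator of $H^2(\PP^1)$ pulls back to a generator $\eta$ of $H^2(X_0-\{0\})=H^2(\Sigma)$.

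The fibres of $h$ over $0$ and $\infty$ have closures
\[ Q_0=\{z_1=z_3=0\},\qquad Q_\infty=\{z_2=z_4=0\}. \]
Their images in $\R^3$ are
\begin{equation}\label{images}
\begin{aligned}
f_+(Q_0)&=\{x_1=0,\ x_2,x_3\le0\}, & f_-(Q_0)&=\{x_1\le0,\ x_2=0\},\\
f_+(Q_\infty)&=\{x_1=0,\ x_2,x_3\ge0\}, & f_-(Q_\infty)&=\{x_1\ge0,\ x_3=0\}.
\end{aligned}
\end{equation}
For either model, the two images meet only at the origin, and their union contains the discriminant.

In the rest of this section $U$ is a sufficiently small ball at a node $p$ of either sign.

\subsection{The line bundle at a node.}
Let $V$ be the complement of the double point in $f^{-1}(U)$. Through the local model, $\eta$ is a class on $V$.

\begin{lem}\label{node_bundle}
The restriction of $\eta$ to $f^{-1}(U^*)$ generates $K(U^*)$.
\end{lem}

\begin{proof}
By \eqref{images}, on each fibre over $U^*$ the map $h$ omits $0$ or $\infty$, so $\eta$ vanishes there. It also vanishes on the contractible set $\sigma_0(U)\subset V$. Thus the restriction of $\eta$ lies in $K(U^*)$. This group is infinite cyclic by Lemmas \ref{local} and \ref{bundles}, so the restriction is $N\alpha$ for a generator $\alpha$ and an integer $N$.

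Let $F=V\cap f^{-1}(p)$ and consider the exact sequence
\[ H_4^{\BM}(F)\to H^2(V)\to H^2(f^{-1}(U^*))\to H_3^{\BM}(F). \]
Since $\dim F=3$, the first group is zero and the last is torsion-free. It follows that $N\ne0$, that $\alpha$ extends to $V$, and that $\eta=N\alpha$ on $V$. Restricting to a link of the double point gives $N=\pm1$.
\end{proof}

\subsection{The sections at a node.}
For a section $s$ of $\check f$ over $U^*$, let $\deg s$ be the degree of $h\circ s$ on a round sphere centred at $p$.

\begin{lem}\label{node_section}
Each generator of $H^1(U^*,\iota_*\Lambda)$ is the class of a section $s$ of $\check f$ over $U$ such that $s(p)$ is the double point, $s$ is regular over $U^*$, and $\deg s=\pm1$.
\end{lem}

\begin{proof}
{\it Step 1: $\deg s$ is a linear function of $\delta s$.}
By \eqref{images}, the images of $Q_0$ and $Q_\infty$ cut a sphere about $p$ in two disjoint arcs, whose union contains the four points of $\Delta$ on the sphere. Let $\gamma$ be a simple closed curve on the sphere separating the arcs. Then $\gamma\subset B_0$, and $h$ maps $\check f^{-1}(\gamma)$ to $\C^*$. For any section $s$, the map $h\circ s$ omits $0$ on one side of $\gamma$ and $\infty$ on the other. So, for a suitable orientation of $\gamma$, $\deg s$ is the winding number of $h$ along $s(\gamma)$.

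In $\check f^{-1}(\gamma)$ the cycle $s(\gamma)-\sigma_0(\gamma)$ is homologous to the loop in a fibre given by the lattice vector $\delta s(\gamma)$. Moreover $\deg\sigma_0=0$, because $h\circ\sigma_0$ extends over $U$. Hence $\deg s=w(\delta s)$ for a homomorphism $w:H^1(U_0,\Lambda)\to\Z$.

\medskip
{\it Step 2: one section is enough.}
Suppose that some section $s$ has the three listed properties. Complex conjugation preserves $f_\pm$ and reverses the orientation of $\PP^1$. So the conjugate section $\bar s$ has these properties too, with $\deg\bar s=-\deg s$. By Lemma \ref{edge} i), $\delta s$ and $\delta\bar s$ lie in $H^1(U^*,\iota_*\Lambda)\cong\Z$. Since $w$ takes the two values $1$ and $-1$ on them, they are its two generators.

\medskip
{\it Step 3: an explicit section.}
Consider the cone $\mathcal H$ of matrices
\[ H=\begin{pmatrix}r&\zeta\\ \bar\zeta&t\end{pmatrix},\qquad r,t\ge0,\quad \zeta=\zeta_1+i\zeta_2,\quad rt=|\zeta|^2 . \]
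Up to the order of the coordinates, this is the $3$-dimensional collar of \cite[\S4.4]{CM}. We move it until it becomes a section. The coordinates $(2\zeta_1,2\zeta_2,r-t)$ identify $\mathcal H$ with $\R^3$, and $r+t$ with the Euclidean norm. Taking row spaces is a bijection from the rays of $\mathcal H$ to $\PP^1$. So for any invertible matrix $R$, the cone $P=\mathcal HR\subset X_0$ is a copy of $\R^3$, and $h:P-\{0\}\to\PP^1$ is a homotopy equivalence. It suffices to choose $R$ so that $P-\{0\}$ avoids the critical set and $f_\pm|_P$ is a local homeomorphism at $0$. Its local inverse is then the required section.

For $f_-$ take $R=\left(\begin{smallmatrix}1&0\\0&i\end{smallmatrix}\right)$. Then $z=(r,\,it,\,\bar\zeta,\,i\zeta)$, which is critical only if $H=0$, and
\[ f_-(z)=\bigl(r^2-t^2,\ \log|1-\bar\zeta|,\ \log|1-i\zeta|\bigr). \]
The map $(r^2-t^2,\zeta_1,\zeta_2)$ is a homeomorphism $P\to\R^3$. In these coordinates $f_-$ is smooth near $0$, with differential $\mathrm{diag}(1,-1,1)$ at $0$.

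For $f_+$ take $R=\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$. Then
\[ z=\bigl(r+\zeta,\ i(\bar\zeta-t),\ \bar\zeta+t,\ i(r-\zeta)\bigr). \]
If one row of $HR$ vanishes, the other is $(r,ir)$ or $(t,-it)$. So $P-\{0\}$ avoids the coordinate axes. Put $u=z_1z_2=i(r\bar\zeta-t\zeta)$. Using $rt=|\zeta|^2$ we find
\begin{align*}
y:={}&\bigl(\re u,\ |z_1|^2-|z_2|^2,\ |z_3|^2-|z_4|^2\bigr)\\
={}&(r+t)\,\bigl(\zeta_2,\ 2\zeta_1+(r-t),\ 2\zeta_1-(r-t)\bigr).
\end{align*}
This is a linear isomorphism multiplied by the norm. So $y:P\to\R^3$ is a homeomorphism, and a diffeomorphism away from $0$. As a function of $y$, $u$ is positively homogeneous of degree one, so its derivative is bounded on $\R^3-\{0\}$. Now $\log|1-2u|=-2y_1+\re g(u)$, with $g$ holomorphic and $g(0)=g'(0)=0$. Hence in the coordinates $y$ the map $f_+$ is $C^1$ near $0$, with differential $\mathrm{diag}(-2,1,1)$ at $0$.

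In both cases the inverse function theorem completes the proof.
\end{proof}

\section{Good relations}

\subsection{Tropical $2$-cycles.}
We recall what we need from \cite[Definitions 7.1 and 7.2]{CM}, identifying a cycle with its image in $B$. Let $\mathsf Y$ be the cone over three points. A tropical $2$-cycle is supported on a compact subspace $S\subset B$. At interior points $S$ is locally homeomorphic to $\R^2$ (smooth points), to $\mathsf Y\times\R$ (interior edges), or to the cone over the $1$-skeleton of a tetrahedron. Along its boundary $\partial S$ it is locally a half-plane or $\mathsf Y\times\R_{\ge0}$. The set of smooth points is oriented. Its intersection $S_0$ with $B_0$ carries a primitive parallel section $v$ of $\Lambda$. The following conditions hold.
\begin{itemize}
\item[1)] $S\cap\Delta$ is the union of $\partial S$ and finitely many smooth points $q_l$, which are edge points of $\Delta$.
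\item[2)] Along an oriented interior edge, the values of $v$ on the three adjacent sheets satisfy $\epsilon_1v_1+\epsilon_2v_2+\epsilon_3v_3=0$. Here $\epsilon_i=\pm1$ is the incidence number of the $i$-th sheet with the edge.
\item[3)] Near an edge point of $\Delta$ lying on $\partial S$, the annihilator of $v$ is the plane of monodromy invariant covectors. Equivalently, $v=\pm d$, where $x\mapsto x+\inner{m}{x}d$ is the monodromy around the edge.
\item[4)] At a node lying on $S$, the space $S$ is locally a half-plane. Its boundary consists of two adjacent legs if the node is positive, and of two opposite legs if it is negative.
\end{itemize}
The remaining conditions in \cite[Definition 7.2]{CM} are not used.

\begin{thm}\label{main}
Let $(S,v)$ be a tropical $2$-cycle in an oriented tropical conifold $B$, and let $p_1,\dots,p_k$ be the nodes lying on $S$. Let $L_1,\dots,L_k$ be the corresponding vanishing cycles in a smoothing $\tilde X$ of $X_B$. Let $C_1,\dots,C_k$ be the corresponding exceptional curves in any small resolution $Y$ of $X_{\check B}$. Then, for suitable signs,
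\[ \sum_{i=1}^k\pm[L_i]=0\ \text{ in } H_3(\tilde X,\Z),\qquad \sum_{i=1}^k\pm[C_i]=0\ \text{ in } H_2(Y,\Z). \]
\end{thm}

\subsection{Proof of Theorem \ref{main}.}
The oriented surface $S_0$, weighted by $v$, is a locally finite $2$-chain in $B_0$ with coefficients in $\Lambda$. By 1) its boundary lies on the interior edges, and by 2) this boundary is zero. Let
\[ c\in H^1(B_0,\Lambda)\cong H_2^{\BM}(B_0,\Lambda) \]
be the Poincar\'e dual class.

\medskip
{\it Step 1: $c$ lies in $H^1(B',\iota_*\Lambda)$.}
Clearly $c$ vanishes near every point outside $S$. Let $U$ be a ball at an edge point $b\in S$, with monodromy $x\mapsto x+\inner{m}{x}d$. Since $U_0\simeq S^1$, reduction modulo $d$ is an isomorphism
\[ H^1(U_0,\Lambda)\to H^1(U_0,\Lambda/\Z d); \]
both groups are $\Lambda/\Z d$. The coefficients on the right are constant. If $b\in\partial S$, then $v$ reduces to zero by 3). If $b=q_l$, then $S\cap U$ is an oriented surface, closed in $U$ and without boundary, and the locally constant weight $v\bmod d$ extends over $b$. The reduced class is then restricted from $H^1(U,\Lambda/\Z d)=0$. So $c$ vanishes near every edge point.

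It follows that, for a ball $U$ at any vertex, $c|_{U_0}$ lies in $H^1(U^*,\iota_*\Lambda)$. At a trivalent vertex this group is zero by Lemma \ref{local}.

\medskip
{\it Step 2: $c$ is a local generator at each $p_i$.}
Let $U$ be a small ball at $p_i$. By 3) and 4), near $p_i$ the cycle has a single sheet, on which $v=\pm d_j$ for both legs $j$ contained in $\partial S$. This vector is invariant on $U_0$. So $c|_{U_0}$ is $v$ times the integral class dual to $S\cap U_0$. The value of that integral class on $\gamma_j$ is the linking number of $\gamma_j$ with $\partial S$. In the notation of Lemma \ref{local}, we thus have $a_j=\pm1$ for the two legs in $\partial S$, and $a_j=0$ for the other two. At a positive node these legs are adjacent, so $a_1+a_3=\pm1$. At a negative node they are opposite, so $a_1-a_2=\pm1$. In both cases $c$ generates $H^1(U^*,\iota_*\Lambda)$.

\medskip
{\it Step 3: the vanishing cycles.}
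Let $\alpha\in K(B')$ correspond to $c$ under Lemma \ref{bundles}. Over a punctured ball at $p_i$ we have $\alpha=\pm\eta$, by Step 2 and Lemma \ref{node_bundle}. Over a punctured ball at any other node we have $\alpha=0$. By Mayer--Vietoris, $\alpha$ and these local classes glue to a class on the complement of the double points in $X$.

Remove from $X$ small open conical neighborhoods of all the double points. This leaves a compact oriented $6$-manifold $M\subset\tilde X$, bounded by the links. Our class has a Lefschetz dual in $H_4(M,\partial M)$, whose boundary in $H_3(\partial M)$ is Poincar\'e dual to the restriction of the class to $\partial M$. This boundary is therefore a generator of $H_3$ on the link over each $p_i$, and zero on the other links. Being a boundary, it vanishes in $H_3(M)$. By \S\ref{topology}, $\sum\pm[L_i]=0$.

\medskip
{\it Step 4: the exceptional curves.}
By \S\ref{delta} there is a section $s$ of $\check f$ over $B_0$ with $\delta s=c$. We modify it so that it extends over $B$.

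Every $b\in\Delta$ has a ball $U$ and a section $s_b$ over $U$ with $\delta s_b=c|_{U_0}$. At $p_i$ we take the section given by Step 2 and Lemma \ref{node_section}. At every other point $c$ vanishes locally, and we take $\sigma_0$. On $U_0$ we have $s_b=s+\xi$ for a vector field $\xi$. Replace $s$ by $s+\rho\xi$, where $\rho$ has compact support in $U$ and equals $1$ near $b$. This does not change $\delta s$, and now $s$ extends near $b$ as $s_b$.

Do this first at all the vertices, including the nodes. Then do it, in small disjoint balls, at finitely many edge points which cut the remaining compact part of $\Delta$ into short arcs. Now $s$ is defined outside finitely many disjoint closed arcs of $\Delta$, each lying in a chart where $\check f$ is $f_e$. It is regular over all edge points where it is defined. Enclose the arcs in disjoint thin cylinders, and redefine $s$ inside them by Lemma \ref{edge} ii). The result is a section over $B$ which agrees with $s_{p_i}$ near each $p_i$ and meets no other double point.

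Remove from $B$ an open ball about each $p_i$, so small that $s$ maps its closure into a conical neighborhood of the double point. The restriction of $s$ to the remaining compact oriented $3$-manifold is a $3$-chain avoiding all double points, hence a chain in $Y$. Its boundary is a sum of $k$ spheres. The $i$-th sphere lies in the punctured conical neighborhood over $p_i$, and $h$ has degree $\pm1$ on it. By \S\ref{topology} it is homologous to $\pm C_i$. Therefore $\sum\pm[C_i]=0$. \qed

\begin{thebibliography}{99}

\bibitem{CM} R. Casta\~no-Bernard and D. Matessi, \emph{Conifold transitions via affine geometry and mirror symmetry}, Geom. Topol. 18 (2014), 1769--1863; arXiv:1301.2930.

\bibitem{CPU1} K. Chan, D. Pomerleano and K. Ueda, \emph{Lagrangian torus fibrations and homological mirror symmetry for the conifold}, arXiv:1305.0968.

\bibitem{CPU2} K. Chan, D. Pomerleano and K. Ueda, \emph{Lagrangian sections on mirrors of toric Calabi-Yau 3-folds}, arXiv:1602.07075.

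\bibitem{Fr} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.

\bibitem{Gr1} M. Gross, \emph{Special Lagrangian fibrations I: Topology}, arXiv:alg-geom/9710006.

\bibitem{Gr2} M. Gross, \emph{Topological mirror symmetry}, Invent. Math. 144 (2001), 75--137.

\bibitem{Gr3} M. Gross, \emph{Examples of special Lagrangian fibrations}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem{GM} M. Gross and D. Matessi, \emph{On homological mirror symmetry of toric Calabi-Yau threefolds}, arXiv:1503.03816.

\bibitem{GS} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006), 169--338.

\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. 4 (2000), 1319--1341.

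\bibitem{Mor} D. R. Morrison, \emph{Through the looking glass}, arXiv:alg-geom/9705028.

\bibitem{Ruan} W.-D. Ruan, \emph{Lagrangian torus fibrations and mirror symmetry of Calabi-Yau manifolds}, arXiv:math/0104010.

\bibitem{Rud} H. Ruddat, \emph{A homology theory for tropical cycles on integral affine manifolds and a perfect pairing}, Geom. Topol. 25 (2021), no. 6; arXiv:2002.12290.

\bibitem{STY} I. Smith, R. P. Thomas and S.-T. Yau, \emph{Symplectic conifold transitions}, J. Differential Geom. 62 (2002), 209--242.

\bibitem{Ti} G. Tian, \emph{Smoothing 3-folds with trivial canonical bundle and ordinary double points}, in Essays on mirror manifolds, International Press, 1992.

\bibitem{Ya} Y. Yamamoto, \emph{Tropical contractions to integral affine manifolds with singularities}, arXiv:2105.10141.

\end{thebibliography}

\end{document}
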